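\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb F}
\newcommand\E{\mathsf E}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Exact asymptotics of the Kolmogorov widths of $W_1^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
    We show that $d_n(W^1_1,L_q)\sim\frac{q-2}{2\pi}\,n^{-1/2}\log n$ for
    $2<q<4$. Previously only the order of these widths was known. For $q\ge4$ the
    same expression is an asymptotic lower bound, sharp up to the $L_q$-norm of a
    standard Gaussian variable. For all sufficiently large $q$ the asymptotic
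    formula is false.
\end{abstract}

\paragraph{Introduction.}
The Kolmogorov width~\cite{Kol36} measures how well a subset $W$ of a normed
space $X$ can be approximated by a linear subspace of a given dimension:
$$
d_n(W,X):=\inf_{\dim V\le n}\;\sup_{f\in W}\,\dist_X(f,V).
$$
For the Sobolev classes $W^r_p[0,1]$, $r\in\mathbb N$, in $L_q[0,1]$, almost all
the orders of decay were known after the work of Kashin~\cite{Kas77}; see
\cite[Chs.~13,~14]{LGM} for the history.

The exception was the class $W_1^1$ of absolutely continuous functions on $[0,1]$
with $\|f'\|_1\le1$, in the metric of $L_q$, $2<q<\infty$. From now on we write
$d_n:=d_n(W^1_1,L_q[0,1])$; all logarithms are natural. Kulanin~\cite{Kul83} obtained the
upper bound $O(n^{-1/2}\log n)$ and a lower bound with a smaller power of the
logarithm. Belinsky~\cite{Bel84} found that $n^{-1/2}\log n$ is the true order
for subspaces spanned by harmonics. After further progress
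in~\cite{KMR18,Mal21}, Malykhin~\cite{Mal25} determined the order of the width:
$$
c_1(q)\,n^{-1/2}\log n\le d_n\le c_2(q)\,n^{-1/2}\log n,\qquad 2<q<\infty,
$$
with unspecified positive constants. Orders in the related critical cases for
Besov spaces were recently found by Guo~\cite{Guo26}. We do not know of an
earlier asymptotic formula for $d_n$ with any $q>2$. Here we obtain one. Put
$$
\sigma_n:=\frac{q-2}{2\pi}\cdot\frac{\log n}{\sqrt n}.
$$

\begin{theorem}\label{th1}
    If $2<q<4$, then $d_n(W_1^1,L_q)=(1+o(1))\,\sigma_n$ as $n\to\infty$.
\end{theorem}

One may ask whether this formula holds for every $q>2$. It does not. Let
$\gamma_q:=(\E|g|^q)^{1/q}$, where $g$ is a standard Gaussian variable.

\begin{theorem}\label{th2}
    For every $q\in(2,\infty)$,
    \begin{equation}\label{twosided}
    1\le\liminf_{n\to\infty}\frac{d_n}{\sigma_n}\le
    \limsup_{n\to\infty}\frac{d_n}{\sigma_n}\le\gamma_q.
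    \end{equation}
    Moreover, there are absolute constants $q_0$ and $\delta>0$ such that the
    lower limit is at least $1+\delta$ for all $q\ge q_0$.
\end{theorem}

We do not determine the constant for $q\ge4$, nor the least $q$ for which the
formula of Theorem~\ref{th1} fails. As $q\to\infty$, our bounds for the
coefficient of $n^{-1/2}\log n$ have orders $q$ and $q^{3/2}$. This gap is
analogous to the gap between $\log^2N$ and $\log^3N$ for the approximate rank of
the triangular $N\times N$ matrix of ones, see~\cite{ALSV,KMR18}.

The lower bound in~\eqref{twosided} follows the duality scheme of~\cite{Mal25},
which is in the spirit of Gluskin~\cite{Gls81}; see also the rank--trace
arguments in~\cite{Guo26}. We use the trigonometric system in place of the Haar
system, and then no constant is lost. What this scheme really estimates is the
$L_2$-norm of the error. Hence, to attain the bound in $L_q$, one needs an error
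of almost constant modulus. A random choice of harmonics
(cf.~\cite{Bel84,Mak84}) gives a Gaussian error and loses the factor $\gamma_q$.
Our main task is to remove this factor. We use lines in a finite plane and Gauss
sums, two familiar sources of almost orthogonal systems~\cite{DeV07,WF89}. The
last assertion of Theorem~\ref{th2} comes from the case of near equality in a
Welch-type bound~\cite{Wel74}.

Let $e(z):=\exp(2\pi iz)$ and $\chi_t(x):=\frac12\sgn(x-t)$. The functions
$\chi_t$, $0\le t\le1$, belong to the $L_q$-closure of $W_1^1$, and
$$
f(x)=\frac{f(0)+f(1)}2+\int_0^1f'(t)\chi_t(x)\,dt,\qquad f\in W_1^1.
$$
So, for every finite-dimensional subspace $V$ that contains the constants,
\begin{equation}\label{steps}
    \sup_{f\in W_1^1}\dist_{L_q}(f,V)=\sup_{0\le t<1}\dist_{L_q}(\chi_t,V).
\end{equation}
Theorem~\ref{th1} rests on two lemmas. Finite groups carry the uniform
probability measure.

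\begin{lemma}\label{lem_low}
    For every $q\in(2,\infty)$ we have
    $d_n\ge\bigl(1-O(\log\log n/\log n)\bigr)\sigma_n$.
\end{lemma}

\begin{lemma}\label{lem_flat}
    Let $2<q<4$ and $0<\eps<1$. There are arbitrarily large $R$ for which one can
    find a finite abelian group $\Omega$, its characters
    $\varphi_1,\dots,\varphi_R$, positive integers $m_j$ and positive numbers
    $c_j$, such that the functions
    $$
    F(\omega,\theta):=\Im\sum_{j=1}^Rc_j\varphi_j(\omega)e(m_j\theta),\qquad
    F^*(\omega):=\max_{\theta\in\mathbb R}|F(\omega,\theta)|
    $$
    satisfy
    \begin{equation}\label{flat}
        c:=\sum_{j=1}^Rc_j\ge(1-\eps)\sqrt{2R},\qquad
        \|F^*\|_{L_q(\Omega)}\le1+\eps.
    \end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th1}]
In view of Lemma~\ref{lem_low}, only the upper bound is needed. Fix $\eps\in(0,1)$, put
$D:=\lceil1/\eps\rceil$, and take $F$ from Lemma~\ref{lem_flat} with
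$R\ge D/\eps$. Let $p$ be a large prime. The implicit constants below do not
depend on $p$.

We first approximate the sign function. Since
$F(0,\theta)=\sum c_j\sin2\pi m_j\theta$,
$$
\frac12\sgn z=\frac1{\pi c}\int_0^\infty F(0,\lambda z)\,\frac{d\lambda}\lambda .
$$
Split this integral at $\lambda_-:=p^{-\eps}$ and $\lambda_+:=p^{q-2}$, and put
$L:=\log(\lambda_+/\lambda_-)$. By Taylor's formula, the part over $(0,\lambda_-)$
differs on $[-1,1]$ from a polynomial $\rho(z)$ of degree less than $D$ by
$O(\lambda_-^D)=O(1/p)$. The part over $(\lambda_+,\infty)$ is
$O(\min\{1,(\lambda_+|z|)^{-1}\})$, so its norm in $L_q[-1,1]$ is
$O(\lambda_+^{-1/q})$. The middle part is the expectation of
$\frac L{\pi cp}\sum_{s\in\F_p}F(0,\lambda_sz)$, where the $\lambda_s$ are independent and have
density $1/(L\lambda)$ on $[\lambda_-,\lambda_+]$. For each $z$, the fourth
central moment of this sum is $O(L^4p^{-2})$. Hence we can fix numbers
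$\lambda_s$ such that
\begin{equation}\label{local}
    \Bigl\|\frac12\sgn z-\rho(z)-\frac L{\pi cp}\sum_{s\in\F_p}F(0,\lambda_sz)
    \Bigr\|_{L_q[-1,1]}=O(Lp^{-1/2}+p^{-1+2/q}).
\end{equation}

Divide $[0,1)$ into $p^2$ equal intervals $\Delta_l$, indexed in any way by the
lines $l(s)=\alpha s+\beta$ over $\F_p$. Give each line a label
$\omega_l\in\Omega$ that depends only on its slope $\alpha$, using each label for
at most $\lceil p/|\Omega|\rceil$ slopes. For $t\in\Delta_l$ and $x\in\Delta_{l'}$
let $\tau,\xi$ be the fractional parts of $p^2t$, $p^2x$, and define
$$
B(t,x):=\frac L{\pi cp}\sum_{s\colon l(s)=l'(s)}
F\bigl(\omega_{l'}-\omega_l,\;\lambda_s(\xi-\tau)\bigr).
$$
All functions $B(t,\cdot)$ lie in the span of the real and imaginary parts of the
following functions of $x$:
$$
\one_{\{l'(s)=y\}}\,\varphi_j(\omega_{l'})\,e(m_j\lambda_s\xi),\qquad
(s,y)\in\F_p^2,\quad 1\le j\le R.
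$$
Add to this span all functions that are polynomials of degree less than $D$ on
each interval. We obtain a subspace $V$ of dimension at most $n_p:=(2R+D)p^2$.

For $t\in\Delta_l$ let $\eta_t\in V$ be the sum of $B(t,\cdot)$ and the function
equal to $\rho(\xi-\tau)$ on $\Delta_l$ and to $\chi_t$ outside $\Delta_l$.
On $\Delta_l$ the sum defining $B$ runs over all $s$. So~\eqref{local} and the
condition $q<4$ give
$$
\|\chi_t-\eta_t\|_{L_q(\Delta_l)}=O(Lp^{-1/2-2/q}+p^{-1})=o(L/p).
$$
On the other intervals $\chi_t-\eta_t=-B(t,\cdot)$. Two distinct lines meet at
most once, so there the sum has at most one term. Therefore
$$
\sum_{l'\ne l}\int_{\Delta_{l'}}|\chi_t-\eta_t|^q\,dx
\le\Bigl(\frac L{\pi cp}\Bigr)^q\,\frac{p\lceil p/|\Omega|\rceil}{p^2}
\sum_{\omega\in\Omega}F^*(\omega)^q .
$$
Both estimates are uniform in $t$. By~\eqref{steps} and~\eqref{flat},
$$
d_{n_p}\le(1+\eps+o(1))\frac{(q-2+\eps)\log p}{\pi(1-\eps)\sqrt{2R}\,p}
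\le\Bigl(\frac{(1+\eps)^{3/2}}{1-\eps}\cdot\frac{q-2+\eps}{q-2}+o(1)\Bigr)\sigma_{n_p}.
$$
The widths are monotone and the ratio of consecutive primes tends to $1$, so the
same bound holds for all $n$. It remains to let $\eps\to0$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem_low}.}
We begin with a fact about kernels that will be used three times. Let $U$ be a
real $r$-dimensional subspace of $L_2$ on a probability space, and let $\Pi(t,x)$
be the kernel of the orthogonal projector onto $U$. We say that a real kernel $X$
\emph{has columns in $U$} if $X(t,x)=\sum_ju_j(t)v_j(x)$, a finite sum with
$u_j\in U$, $v_j\in L_2$. Then
$\tr X:=\int X(t,t)\,dt=\langle X,\Pi\rangle$, where the scalar product and
the norms of kernels are taken on the product space. Since $\|\Pi\|_2^2=r$,
\begin{equation}\label{trace}
    \Bigl\|X-\frac{\tr X}r\,\Pi\Bigr\|_2^2=\|X\|_2^2-\frac{(\tr X)^2}r .
\end{equation}
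In particular, $|\tr X|\le\sqrt r\,\|X\|_2$. If $Y$ also has columns in $U$, then
\begin{equation}\label{stable}
    \Bigl|\langle X,Y\rangle-\frac{\tr X\cdot\tr Y}r\Bigr|
    \le\|Y\|_2\Bigl(\|X\|_2^2-\frac{(\tr X)^2}r\Bigr)^{1/2}.
\end{equation}

Suppose that a subspace of dimension at most $n$ approximates $W_1^1$ with error
$d$. Let $\eta_t$ be the best approximation to $\chi_t$ from this subspace; it is
unique and continuous in $t$. Put
$$
S(t,x):=\chi_t(x)-x+t=\sum_{k\ge1}\frac{\sin2\pi k(x-t)}{\pi k},\qquad
A(t,x):=\eta_t(x)-x+t,
$$
and $E:=S-A$. Then $A$ has columns in a space $U$ of dimension $n+2$ that
consists of continuous functions, and $\|E(t,\cdot)\|_q\le d$ for all $t$.

For an interval $I=(N',N]$, $N'\ge1$, define
$$
T_If(x):=2i\sum_{k\in I}\widehat f(k)e(kx).
$$
On kernels this operator acts in the variable $x$. If $f$ is real, then
$\Im T_If$ is the part of the Fourier series of $f$ with $|k|\in I$, and
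$\|\Re T_If\|_2=\|\Im T_If\|_2$. The Hausdorff--Young inequality gives
\begin{equation}\label{TS}
    T_IS=\sum_{k\in I}\frac{e(k(x-t))}{\pi k},\qquad
    \|T_IS\|_s\le C_s(N')^{-1/s},\quad 2\le s<\infty .
\end{equation}
Since $|\sum_{k\in I}e(kz)|\le\min\{N,1/|z|\}$ for $|z|\le1/2$, H\"older's
inequality gives
\begin{equation}\label{nik}
    \|T_If\|_\infty\le C_qN^{1/q}\|f\|_q.
\end{equation}

Take $I=(n,N]$ with $N=n^{q/2}/\log^qn$, and let $X:=\Re T_IA$. This kernel has
columns in $U$. By~\eqref{TS} and~\eqref{nik},
$$
\tr X\ge\frac{q-2}{2\pi}\log n-O(\log\log n)-C_q\frac{d\sqrt n}{\log n},
\qquad \|X\|_2\le d+O(n^{-1/2}).
$$
The inequality $\tr X\le\sqrt{n+2}\,\|X\|_2$ now yields the required bound for
$d$. \qed

\paragraph{Proof of Lemma~\ref{lem_flat}.}
We start from a trigonometric polynomial of almost constant modulus. Then we
multiply each of its harmonics by a sum of characters. These factors will make
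all the coefficients positive and almost equal, while at most points of
$\Omega$ they will only translate the polynomial or change its sign.

\emph{Step 1: a polynomial with pairwise non-proportional frequencies.}
Put $w_k:=\frac2{\pi|k|}(1-|k|/M)$ for odd $k$ with $|k|<M$, and $w_k:=0$ for
other $k$. Then
$$
f(\theta):=-\sum_k i\sgn(k)\,w_ke(k\theta)
$$
is a Fej\'er mean of $\sgn\sin2\pi\theta$. So $|f|\le1$, and $\|f\|_2\to1$ as
$M\to\infty$. Let $f_m$ be the part of $f$ with frequencies divisible by $m$. It
is zero for even $m$, and it is a Fej\'er mean of $m^{-1}\sgn\sin2\pi m\theta$
for odd $m$. Thus $|f_m|\le1/m$.

For $\kappa=(\kappa_0,\dots,\kappa_\nu)\in\mathbb Z^{\nu+1}$ put
$w_\kappa:=\prod_jw_{\kappa_j}$. Let $\mathcal K$ be the finite set of those
$\kappa$ for which $w_\kappa\ne0$, $\kappa_0>0$ and
$\gcd(\kappa_0,\dots,\kappa_\nu)=1$. Define
$$
\Phi(\theta_0,\dots,\theta_\nu):=\Im\sum_{\kappa\in\mathcal K}2w_\kappa
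\prod_{j=1}^\nu(i\sgn\kappa_j)\cdot e(\kappa_0\theta_0+\dots+\kappa_\nu\theta_\nu).
$$
Pairing $\kappa$ with $-\kappa$, we see that $(-1)^\nu\Phi$ is the part of
$\prod_{j=0}^\nu f(\theta_j)$ whose frequencies have coprime coordinates. By
M\"obius inversion it equals $\sum_m\mu(m)\prod_{j=0}^\nu f_m(\theta_j)$. So it differs from
$\prod_{j=0}^\nu f(\theta_j)$ by at most $\sum_{m\ge3}m^{-\nu-1}$ at every point.
We fix a large $\nu$, and then a large $M$, so that
\begin{equation}\label{Phi}
    \|\Phi\|_\infty\le1+\eps/2,\qquad
    W:=\|\Phi\|_2^2=2\sum_{\kappa\in\mathcal K}w_\kappa^2\ge1-\eps .
\end{equation}
No two elements of $\mathcal K$ are proportional. Hence for each
$\alpha\in\mathcal K$ we can fix $h_\alpha\in\mathbb Z^{\nu+1}$ such that
\begin{equation}\label{halpha}
    \alpha\cdot h_\alpha=0,\qquad \kappa\cdot h_\alpha\ne0\quad
    \mbox{for all }\kappa\in\mathcal K\setminus\{\alpha\}.
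\end{equation}

\emph{Step 2: two families of character sums.}
By an \emph{$r$-sum} on a finite abelian group we mean $r^{-1/2}$ times a sum of
$r$ characters, with repetitions allowed. The product of an $r$-sum and an
$r'$-sum is an $rr'$-sum on the direct product of the groups.

Let $p$ be an odd prime and let $k$ be an integer not divisible by $p$.
On $\F_p^2$ consider the $p$-sum
$$
P_{p,k}(y):=p^{-1/2}\sum_{s\in\F_p}e\bigl(k(y_1s+y_2s^2)/p\bigr).
$$
Call $y$ \emph{regular} if $y_2\ne0$. At regular points $|P_{p,k}|=1$, and at the
other points $P_{p,k}=\sqrt p\,\one_{\{y_1=0\}}$. Hence the irregular points
contribute $p^{q/2-2}$ to $\|P_{p,k}\|_q^q$, and $\|P_{p,k}\|_q^q\le2$.

Suppose in addition that $p\equiv-1\pmod{8\,M!}$. By quadratic reciprocity, every
prime less than $M$ is a quadratic residue modulo $p$, while $-1$ is not. So the
Legendre symbol $(\frac kp)$ equals $\sgn k$ for $0<|k|<M$. Complete the square and
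use Gauss's formula $\sum_se(bs^2/p)=i(\frac bp)\sqrt p$, valid for $p\equiv3\pmod 4$ and $p\nmid b$.
At a regular point we obtain
\begin{equation}\label{Preg}
    P_{p,k}(y)=\Bigl(\frac{y_2}p\Bigr)\,i\sgn(k)\,e(k\psi(y)),\qquad 0<|k|<M,
\end{equation}
where the real number $\psi(y)$ does not depend on $k$.

Again let $p$ be any odd prime not dividing $k$. On $\F_p^4$ consider
\begin{align*}
Q_{p,k}(y)&:=\sum_{s\colon y_3+y_4s=0}e\bigl(k(y_1s+y_2s^2)/p\bigr)\\
&\phantom{:}=\frac1p\sum_{s,u\in\F_p}e\bigl((k(y_1s+y_2s^2)+u(y_3+y_4s))/p\bigr).
\end{align*}
This is a $p^2$-sum. For $k=0$ we put $Q_{p,0}:=1$, which is a $1$-sum. Call
$y\in\F_p^4$ regular if $y_4\ne0$. At a regular point the first sum has exactly one
term, so
\begin{equation}\label{Qreg}
    Q_{p,k}(y)=e(k\psi'(y))
\end{equation}
with $\psi'(y)$ independent of $k$; this holds also for $k=0$. At the other points
$Q_{p,k}=\sqrt p\,\one_{\{y_3=0\}}P_{p,k}(y_1,y_2)$ for $k\ne0$. So the irregular
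points contribute at most $2p^{q/2-2}$ to $\|Q_{p,k}\|_q^q$ if $k\ne0$, and $1/p$
if $k=0$.

Thus the functions of both families are bounded in $L_q$. Since $q<4$, the
contribution of the irregular points tends to zero as $p\to\infty$.

\emph{Step 3: the construction.}
Let $Z\to\infty$. By Dirichlet's theorem and the prime number theorem, we can choose primes
$$
p_0\ge Z,\quad p_0\equiv-1\pmod{8\,M!},\qquad
p_\alpha=(1+o(1))Z/w_\alpha,\quad\alpha\in\mathcal K .
$$
For large $Z$, no $p_\alpha$ divides any of the nonzero numbers $\kappa\cdot h_\alpha$.
Let $\Omega:=(\F_{p_0}^2)^\nu\times\prod_{\alpha\in\mathcal K}\F_{p_\alpha}^4$, and denote
the components of $\omega\in\Omega$ by $y^j$ and $y^\alpha$. Put
\begin{gather*}
\Gamma_\kappa(\omega):=\prod_{j=1}^\nu P_{p_0,\kappa_j}(y^j)
\prod_{\alpha\in\mathcal K}Q_{p_\alpha,\,\kappa\cdot h_\alpha}(y^\alpha),\\
F(\omega,\theta):=\Im\sum_{\kappa\in\mathcal K}2w_\kappa\Gamma_\kappa(\omega)e(\kappa_0\theta).
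\end{gather*}
By~\eqref{halpha}, $\Gamma_\kappa$ is an $r_\kappa$-sum with
$\sqrt{r_\kappa}=\Theta/p_\kappa$, where $\Theta:=p_0^{\nu/2}\prod_\alpha p_\alpha$.
So $F$ has the required form, with
$$
2R=2\sum_\kappa r_\kappa\sim(\Theta/Z)^2\,W,\qquad
c=\sum_\kappa2w_\kappa\sqrt{r_\kappa}\sim(\Theta/Z)\,W.
$$
Thus $R\to\infty$ and $c/\sqrt{2R}\to\sqrt W>1-\eps$.

Suppose that all components of $\omega$ are regular. By~\eqref{Preg} and~\eqref{Qreg},
$$
\Gamma_\kappa(\omega)=\pm\prod_{j=1}^\nu(i\sgn\kappa_j)\cdot e(\kappa\cdot\Psi),
\qquad
\Psi:=(0,\psi(y^1),\dots,\psi(y^\nu))+\sum_\alpha\psi'(y^\alpha)h_\alpha,
$$
and the sign does not depend on $\kappa$. Hence
$F(\omega,\theta)=\pm\Phi(\Psi+(\theta,0,\dots,0))$, and
$F^*(\omega)\le1+\eps/2$ by~\eqref{Phi}. On the set $\Omega'$ of the remaining
points we use the bound $F^*\le\sum2w_\kappa|\Gamma_\kappa|$. The components of
$\omega$ are independent and their number is fixed, so Step~2 gives
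$\|\Gamma_\kappa\one_{\Omega'}\|_q\to0$ for each $\kappa$. Therefore~\eqref{flat}
holds for large $Z$. \qed

\paragraph{Proof of Theorem~\ref{th2}.}
The first inequality in~\eqref{twosided} follows from Lemma~\ref{lem_low}. For the
last one, put
$$
n_0:=\lfloor n/\log n\rfloor,\quad N:=n^{q/2},\quad
m:=\lfloor n/2\rfloor-n_0-1,\quad L:=\sum_{n_0<k\le N}\frac1k .
$$
Then $2m\sim n$ and $L\sim\frac{q-2}2\log n$. Choose independent frequencies
$k_1,\dots,k_m$, each equal to $k\in(n_0,N]$ with probability $1/(Lk)$. We approximate
$\chi_t(x)$ by
$$
z+\sum_{k=1}^{n_0}\frac{\sin2\pi kz}{\pi k}+\frac L{\pi m}\sum_{j=1}^m\sin2\pi k_jz,
\qquad z=x-t .
$$
As functions of $x$, these lie in a subspace of dimension at most $n$ that contains the
constants. The error is a $1$-periodic function of $z$, namely
$$
\sum_{k>N}\frac{\sin2\pi kz}{\pi k}-\frac L{\pi m}\sum_{j=1}^m\zeta_j(z),\qquad
\zeta_j(z):=\sin2\pi k_jz-\E\sin2\pi k_jz .
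$$
The first sum has $L_q$-norm $O(n^{-1/2})$ by~\eqref{TS}.

The sums $\sum_{n_0<k\le N}k^{-1}\cos ku$, $|u|\le\pi$, are bounded below by an
absolute constant: the terms with $k\le1/|u|$ are positive, and the rest is
$O(1)$ by Abel summation. Hence
$\E\zeta_j(z)^2\le\E\sin^22\pi k_jz\le\frac12+O(1/L)$ uniformly in $z$. Also
$|\zeta_j|\le2$. The central limit theorem for bounded triangular arrays, with
convergence of moments, gives
$$
\E\Bigl|m^{-1/2}\sum_j\zeta_j(z)\Bigr|^q\le(\gamma_q/\sqrt2)^q+o(1)
$$
uniformly in $z$. Integrating in $z$, we find frequencies for which the error is at
most $(\gamma_q+o(1))L/(\pi\sqrt{2m})=(\gamma_q+o(1))\sigma_n$. This
proves~\eqref{twosided}.

Now suppose that the last assertion of the theorem is false. Then there is a
sequence $q\to\infty$, $q>12$, along which $\liminf_nd_n/\sigma_n\to1$. For each of
these $q$ choose $n$ and a subspace with error $d\le(1+o(1))\sigma_n$. We take $n$
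so large that the terms below that vanish as $n\to\infty$ for fixed $q$ are also
$o(1)$. From now on, limits refer to this sequence, and the constants in $O(1)$ are
absolute. We keep the notation $S,A,E,U,T_I$ from the proof of
Lemma~\ref{lem_low}, and write $\E$ for the integral over $[0,1]^2$.

\emph{Step 1: notation and basic bounds.}
Put $N_0:=n^5$, $N_2:=n^{q/2-1}$, $N_1:=\sqrt{N_0N_2}$ and $I_j:=(N_{j-1},N_j]$.
Let $H$ be the conjugation operator (the multiplier $-i\sgn k$) in the variable
$t$. For $j=1,2$ define
$$
G_j=a_j+ib_j:=\sigma_n^{-1}T_{I_j}A,\qquad G_j'=a_j'+ib_j':=-iHG_j,
$$
with real $a_j,b_j,a'_j,b'_j$. Thus $a'_j=Hb_j$ and $b_j'=-Ha_j$. Letters without an
index denote the sum over $j=1,2$; for example, $G=a+ib=G_1+G_2$.

By~\eqref{TS}, $\|T_{I_j}S\|_8=o(\sigma_n)$. By M.~Riesz's theorem, the operators $T_I$
and $H$ are uniformly bounded in $L_8$. As $\|E\|_8\le d$, all the kernels just
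defined have $L_8$-norm $O(1)$. For linear combinations of these kernels, their
transposes and $E/\sigma_n$, convergence to zero in $L_2$ therefore implies
convergence to zero in $L_4$.

Next, $-iHT_{I_j}S=T_{I_j}S$, and on the diagonal $x=t$ this kernel equals
$\frac{q-12}{4\pi}\log n+O(1)$. By~\eqref{nik} and the boundedness of $H$ in $L_q$,
the diagonals of $T_{I_j}E$ and $T_{I_j}HE$ have $L_q[0,1]$-norm at most
$C_qn^{1/2-1/q}d$. Hence
\begin{equation}\label{diag}
    n^{-1/2}G_j(t,t)\to\tfrac12,\qquad n^{-1/2}G'_j(t,t)\to\tfrac12
    \qquad\mbox{in }L_2[0,1].
\end{equation}

\emph{Step 2: $b$ and $b'$ have almost constant modulus.}
The kernels $a_j$ have columns in $U$. We have $\tr a\sim\sqrt n$,
$\tr a_2\sim\sqrt n/2$ and $\|a\|_2=\|b\|_2\le1+o(1)$. So~\eqref{trace} shows that
$\|a\|_2\to1$ and that $a$ is at distance $o(1)$ in $L_2$ from a symmetric kernel.
By~\eqref{stable}, $\|a_2\|_2^2=\langle a,a_2\rangle\to\frac12$. Then also
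$\|a_1\|_2^2\to\frac12$.

Up to $o(1)$ in $L_2$, the kernel $-b$ is an orthogonal projection of
$E/\sigma_n$. Since $\|b\|_2\to1$ and $\|E/\sigma_n\|_2\le1+o(1)$, it follows that
$b+E/\sigma_n\to0$ in $L_2$, and hence in $L_4$. So $\|b\|_4\le1+o(1)$, and
$$
\|b^2-1\|_2^2=\|b\|_4^4-2\|b\|_2^2+1\to0.
$$
The kernel $b$ is the conjugate of $a$ in $x$, and $-b'$ is the conjugate of $a$ in $t$.
As $a$ is almost symmetric, $b'(t,x)+b(x,t)\to0$ in $L_2$ and in $L_4$.
Thus $\|(b')^2-1\|_2\to0$ as well. Finally, $\|b_j'\|_2\le\|a_j\|_2$ and
$\|b_1'\|_2^2+\|b_2'\|_2^2=\|b'\|_2^2\to1$. Therefore $\E a_j^2=\E b_j^2\to\frac12$ and
$\E(a'_j)^2=\E(b'_j)^2\to\frac12$.

\emph{Step 3: fourth moments.}
The frequencies of $G_j$ in $x$ lie in $I_j$, so
$$
\E\,G^4=0,\qquad \E\,G^2G_2^2=0,\qquad \E\,G^2G_2b_1=0 .
$$
Take the real parts of the first two identities and the imaginary part of the third.
By Step~2 we may replace $b^2$ by $1$ at the cost of $o(1)$. Since $\E b_1b_2=0$ and
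$\E a_2^2=\E b_2^2$, we obtain
\begin{gather*}
\E(a^2-1)^2=4\,\E a^2+o(1),\\
\E\,a^2(a_2^2-b_2^2)=4\,\E\,aba_2b_2+o(1),\qquad
\E\,a^2b_1b_2=-2\,\E\,aba_2b_1+o(1).
\end{gather*}
Subtract twice the third equality from the second, and use $b_2^2+2b_1b_2=b^2-b_1^2$:
$$
\E\,a^2(a_2^2+b_1^2-b^2)=4\,\E\,aa_2b^2+o(1)=2+o(1).
$$
Both $\E a^2b^2$ and $\E(a_2^2+b_1^2)$ tend to $1$. Hence
\begin{equation}\label{moments}
    \E(a^2-1)^2\to4,\qquad \E(a^2-1)(a_2^2+b_1^2)\to2 .
\end{equation}
The same computation proves~\eqref{moments} for the primed kernels.

\emph{Step 4: the contradiction.}
On two copies of $[0,1]$, each of measure $1/2$, consider the block kernels
$$
K:=\begin{pmatrix}a&b\\Ha&Hb\end{pmatrix},\quad
K_1:=\begin{pmatrix}b_1&a_1\\Hb_1&Ha_1\end{pmatrix},\quad
K_2:=\begin{pmatrix}a_2&b_2\\Ha_2&Hb_2\end{pmatrix}.
$$
All three have columns in the $(n+2)$-dimensional space $\{(u,Hu)\colon u\in U\}$.
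Taking pointwise squares, put $X:=K^2-1$ and $Y:=K_1^2+K_2^2$. These two kernels have
columns in a common space of dimension $r:=\binom{n+3}2+1\sim n^2/2$, and
$\|Y\|_2=O(1)$.

The off-diagonal blocks of $X$ are $b^2-1$ and $(b')^2-1$, which tend to zero in $L_2$.
The diagonal blocks of $X$ and $Y$ are $a^2-1$, $a_2^2+b_1^2$ and their primed versions.
So~\eqref{moments} and~\eqref{diag} give
$$
\|X\|_2^2\to2,\qquad\langle X,Y\rangle\to1,\qquad \tr X\sim n,\qquad\tr Y\sim n/4 .
$$
Then $(\tr X)^2/r\to2$, so the right-hand side of~\eqref{stable} tends to $0$. But its
left-hand side tends to $1-\frac12$. This contradiction completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ALSV} N.~Alon, T.~Lee, A.~Shraibman, S.~Vempala,
The approximate rank of a matrix and its algorithmic applications,
\emph{Proc. STOC 2013}; ECCC Report TR12-169.

\bibitem{Bel84} E.S.~Belinsky, Approximation of periodic functions by a ``floating''
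system of exponentials, and trigonometric widths, in: \emph{Studies in the theory of
functions of several real variables}, Yaroslavl, 1984, 10--24 (in Russian).

\bibitem{DeV07} R.A.~DeVore, Deterministic constructions of compressed sensing matrices,
\emph{J. Complexity} \textbf{23} (2007), 918--925.

\bibitem{Gls81} E.D.~Gluskin, On some finite-dimensional problems in the theory of widths,
\emph{Vestnik Leningrad. Univ.} \textbf{13} (1981), 5--10 (in Russian).

\bibitem{Guo26} F.~Guo, Approximation numbers of critical Besov embeddings,
arXiv:2610.25910.

\bibitem{Kas77} B.S.~Kashin, Diameters of some finite-dimensional sets and classes of
smooth functions, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{41} (1977), 334--351.

\bibitem{KMR18} B.S.~Kashin, Yu.V.~Malykhin, K.S.~Ryutin, Kolmogorov width and approximate
rank, \emph{Trudy Mat. Inst. Steklova} \textbf{303} (2018), 155--168.

\bibitem{Kol36} A.N.~Kolmogorov, \"Uber die beste Ann\"aherung von Funktionen einer
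gegebenen Funktionenklasse, \emph{Ann. of Math.} \textbf{37} (1936), 107--110.

\bibitem{Kul83} E.D.~Kulanin, On the diameters of a class of functions of bounded variation
in the space $L^q(0,1)$, $2<q<\infty$, \emph{Russian Math. Surveys} \textbf{38}:5 (1983),
146--147.

\bibitem{LGM} G.G.~Lorentz, M.~von~Golitschek, Y.~Makovoz,
\emph{Constructive Approximation: Advanced Problems}, Springer, 1996.

\bibitem{Mak84} Y.~Makovoz, On trigonometric $n$-widths and their generalization,
\emph{J. Approx. Theory} \textbf{41} (1984), 361--366.

\bibitem{Mal21} Yu.V.~Malykhin, Kolmogorov widths of the Besov classes $B^1_{1,\theta}$ and
products of octahedra, \emph{Trudy Mat. Inst. Steklova} \textbf{312} (2021), 224--235.

\bibitem{Mal25} Yu.V.~Malykhin, Kolmogorov widths of the class $W_1^1$, arXiv:2502.06716.

\bibitem{Wel74} L.R.~Welch, Lower bounds on the maximum cross correlation of signals,
\emph{IEEE Trans. Inform. Theory} \textbf{20} (1974), 397--399.

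\bibitem{WF89} W.K.~Wootters, B.D.~Fields, Optimal state-determination by mutually unbiased
measurements, \emph{Ann. Physics} \textbf{191} (1989), 363--381.

\end{thebibliography}

\end{document}
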